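# Strongly real Beauville structures on finite simple groups and their direct powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Bauer, Catanese and Grunewald that all but finitely many non-abelian finite simple groups have a strongly real Beauville structure. We also prove Fairbairn's extension of it to quasisimple groups, and Jones's conjecture that every 2-generated non-abelian finite characteristically simple group other than $A_5$ is a Beauville group. Finally, we show that all but finitely many of these characteristically simple groups are strongly real Beauville groups.

## 1. Introduction

A *triple* of a finite group $G$ will always mean a generating triple $\tau=(x,y,z)$ with $xyz=1$. Its *type* is $(|x|,|y|,|z|)$. Two triples are *equivalent* if an automorphism maps one to the other. They are *coprime* if every order in the first type is coprime to every order in the second.

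Let $\Sigma(\tau)$ be the set of conjugates of powers of $x,y,z$. A *Beauville structure* is a pair of triples with $\Sigma(\tau_1)\cap\Sigma(\tau_2)=\{1\}$, and a *Beauville group* is a group that has one. Any coprime pair is a Beauville structure. Such a structure defines a rigid surface $(\mathcal C_1\times\mathcal C_2)/G$ of general type. (The usual hyperbolicity condition is automatic for non-trivial perfect groups other than $A_5$.)

An automorphism *reflects* $(x,y,z)$ if it inverts both $x$ and $y$. A Beauville structure is *strongly real* if its two triples are reflected by automorphisms in the same coset of $\operatorname{Inn}G$. The surface then has a real structure [BCG].

### Previous results

Bauer, Catanese and Grunewald conjectured that every non-abelian finite simple group except $A_5$ is a Beauville group. This was proved for large groups by Garion, Larsen and Lubotzky [GLL], and in full by Guralnick and Malle [GM] and by Fairbairn, Magaard and Parker [FMP]. We address two further conjectures.

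**The strongly real conjecture** [BCG, Conjecture 3] says that all but finitely many non-abelian finite simple groups have a strongly real Beauville structure. Fairbairn [F1] extended it to quasisimple groups. It was known for alternating groups [FGD], for $PSL_2(q)$ and $SL_2(q)$ [FJ], and for Suzuki groups [F2]. The sporadic groups and the simple groups of order at most $10^8$ were settled in [F1, F2]. To my knowledge, no family of Lie type of unbounded rank had been treated.

**Jones's conjecture** [J1] says that a direct power $H^k$ of a non-abelian finite simple group is a Beauville group whenever it is 2-generated and is not $A_5$. Jones proved this for $H$ alternating [J1], and for $H$ sporadic or one of $PSL_2(q)$, $PSL_3(q)$, $PSU_3(q)$, ${}^2B_2$, ${}^2G_2$ [J2].

Fairbairn [F2] noted that even the case $k=2$ was open in general, and asked which groups $H^k$ are strongly real. He treated $A_n^k$ for $k$ up to a linear function of $n$ [F2], and powers of $PSL_2(q)$ [F3].

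### New results

**Theorem A.** *All but finitely many finite quasisimple groups have a coprime strongly real Beauville structure. In particular, the strongly real conjecture holds.*

**Theorem B.** *A non-abelian finite characteristically simple group is a Beauville group if and only if it is 2-generated and not isomorphic to $A_5$.*

**Theorem C.** *All but finitely many 2-generated non-abelian finite characteristically simple groups have a strongly real Beauville structure.*

Exceptions in Theorems A and C do occur, for example $A_5$, $M_{11}$ and $M_{23}$ [F1]. We do not determine the finite exceptional sets. The proofs use the classification of finite simple groups.

The main tool is Proposition 2.2. We build triples $(s_1s_2,s_2s_3,s_3s_1)$ from three conjugate involutions, so that the reflection is automatic. Controlling the three products becomes a problem of counting triangles in a graph, which we solve with the eigenvalue-multiplicity argument of Gowers [Go]. The use of two almost disjoint tori comes from [GLL], and the summits of Section 5 come from [J1].

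Throughout, $c$ and $C$ denote positive absolute constants, not always the same. A group is *large* if its order exceeds a suitable absolute constant. We write:

- $\operatorname{cl}(G)$ for the number of conjugacy classes of $G$;
- $m(G)$ for the number of conjugacy classes of maximal subgroups;
- $D(G)$ for the least degree of a non-trivial irreducible complex character;
- $\omega(G)$ for the number of primes dividing $|G|$.

## 2. Triangles of involutions

Let $G$ be a non-trivial finite group and let $\theta\in\operatorname{Aut}G$ satisfy $\theta^2=1$. Form $\hat G=G\rtimes\langle t\rangle$, where $t$ has order 2 and acts as $\theta$.

**Lemma 2.1.** *The equation $g^2=1$ has at most $2\sqrt{\operatorname{cl}(G)|G|}$ solutions in $\hat G$. In particular, $\theta$ inverts at most this many elements of $G$.*

*Proof.* By the Frobenius–Schur formula and Cauchy–Schwarz, the number of solutions is at most
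$$\sum_{\chi\in\operatorname{Irr}\hat G}\chi(1)\le\sqrt{\operatorname{cl}(\hat G)|\hat G|}.$$
Also $\operatorname{cl}(\hat G)\le2\operatorname{cl}(G)$. Finally, $\theta$ inverts $y$ exactly when $(yt)^2=1$. ∎

**Proposition 2.2.** *Suppose that $\theta$ inverts every element of an abelian subgroup $V\le G$. Put*
$$U=\{v^2:v\in V\},\qquad \Delta=\bigcup_{g\in G}U^g,\qquad \alpha=\frac{|\Delta|}{|G|},\qquad \kappa=\frac{4\operatorname{cl}(G)}{\alpha|U|}.$$
*Assume that*
$$(1+m(G))\,(\kappa/\alpha)^{3/2}\le\tfrac12\sqrt{D(G)}.\tag{1}$$
*Then at least*
$$\frac{(|\Delta||U|)^{3/2}}{2\kappa^3|Z(G)|}$$
*triples of $G$ have all their entries in $\Delta$ and are reflected by an element of $(\operatorname{Inn}G)\theta$.*

*Proof.* Write $D=D(G)$, and let $I$ be the set of $G$-conjugates of $t$. For $a\in G$, let $\rho(a)$ be the number of pairs $(s,s')\in I^2$ with $ss'=a$. The function $\rho$ is invariant under conjugation and inversion.

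Since $vtv^{-1}=v^2t$ for $v\in V$, we have $Ut\subseteq I$. For $a,u\in U$ we have $(aut)(ut)=a$. Hence $\rho\ge|U|$ on $\Delta$. Together with Lemma 2.1 this gives
$$|\Delta||U|\le|I|^2\le4\operatorname{cl}(G)|G|.\tag{2}$$

Define a symmetric $G$-invariant weight on $I^2$ by
$$w(s,s')=\frac{|I|^2}{|\Delta|\,\rho(ss')}\quad\text{if }ss'\in\Delta,$$
and $w(s,s')=0$ otherwise. Then $0\le w\le\kappa$, and for every subset $B\subseteq G$,
$$\frac1{|I|^2}\sum_{ss'\in B}w(s,s')=\frac{|\Delta\cap B|}{|\Delta|}.\tag{3}$$
Let $W$ be the symmetric matrix $w/|I|$. Give a *triangle* $(s_1,s_2,s_3)\in I^3$ the mass $W(s_1,s_2)W(s_2,s_3)W(s_3,s_1)$. The total mass is $\operatorname{tr}W^3$.

*The total mass.* By (3) and the transitivity of $G$ on $I$, every row of $W$ sums to 1. Also $\operatorname{tr}W^2\le\kappa$ by (3).

The orthogonal complement of the constant functions on $I$ has no trivial $G$-constituent. So every eigenvalue $\lambda$ of $W$ on this complement has multiplicity at least $D$, and therefore $|\lambda|\le\sqrt{\kappa/D}$. It follows that
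$$\operatorname{tr}W^3\ge1-\kappa^{3/2}D^{-1/2}.$$

*The mass of the non-generating triangles.* Let $M$ be a maximal subgroup of $G$. Obtain $W_M$ from $W$ by replacing the entries with $ss'\notin M$ by zero. This matrix is again symmetric. The triangles with $\langle s_1s_2,s_2s_3\rangle\le M$ have total mass $\operatorname{tr}W_M^3$, and (3) gives
$$\operatorname{tr}W_M^3\le(\operatorname{tr}W_M^2)^{3/2}\le\Big(\frac{\kappa}{\alpha|G:M|}\Big)^{3/2}.$$
The subgroup $M$ has at most $|G:M|$ conjugates, and $|G:M|>D$. Summing over all $M$, the non-generating triangles have mass at most $m(G)(\kappa/\alpha)^{3/2}D^{-1/2}$.

*Conclusion.* By (1), the generating triangles have mass at least $1/2$. So there are at least $|I|^3/(2\kappa^3)$ of them. Each gives a triple
$$(x,y,z)=(s_1s_2,\,s_2s_3,\,s_3s_1)$$
with entries in $\Delta$, and conjugation by $s_2\in Gt$ reflects this triple.

Given the triple, the triangle is determined by $s_2$, and $s_2$ is determined up to an element of $C_G(x,y)=Z(G)$. Now apply (2). ∎

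## 3. Groups of Lie type

Let $\mathbf G$ be a simple, simply connected algebraic group in characteristic $p$, of rank $r$ and with $N$ positive roots. Let $F$ be a Steinberg endomorphism, and put $G=\mathbf G^F$ and $H=G/Z(G)$. We assume that $G$ is large, so that it is quasisimple. For standard facts see [Ca].

Let $q$ be the common absolute value of the eigenvalues of $F$ on the character lattice of an $F$-stable maximal torus. For Suzuki and Ree groups, $q^2$ is thus an odd power of $p$.

Put $\Lambda=\log|G|$. We have
$$cq^{2N+r}\le|G|\le Cq^{2N+r},\qquad r(r+1)/2\le N\le2r^2.$$
Hence
$$r\le C\sqrt\Lambda,\qquad q^r\ge e^{c\sqrt\Lambda}.\tag{4}$$
So for large $G$, any fixed positive power of $q^r$ exceeds any fixed power of $\Lambda$. Both $|Z(G)|$ and $|\operatorname{Out}H|$ are $O(\Lambda)$.

We use the three estimates
$$D(G)\ge cq^r,\qquad \operatorname{cl}(G)\le Cq^r,\qquad m(G)=m(H)\le C\Lambda^3.\tag{5}$$
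They are due, respectively, to Landazuri and Seitz [LaS], Fulman and Guralnick [FG], and Guralnick, Larsen and Tiep [GLT, Theorem 1.3].

A *Chevalley involution* will mean an automorphism of the algebraic group $\mathbf G$ that commutes with $F$ and acts by inversion on some $F$-stable maximal torus. We write $\operatorname{Int}(g)$ for the map $h\mapsto ghg^{-1}$.

**Lemma 3.1.** *Chevalley involutions exist and have order 2. If $\theta$ is one and $\mathbf T$ is any $F$-stable maximal torus, then $\operatorname{Int}(g)\theta$ inverts $\mathbf T$ for some $g\in G$.*

*Proof.* We use the isogeny theorem [Sp, §9.6]. In particular, two isogenies of $\mathbf G$ that preserve $\mathbf T$ and agree on it differ by an element of $\operatorname{Int}(\mathbf T)$.

The standard involution $\theta_0:x_\beta(a)\mapsto x_{-\beta}(-a)$ inverts $\mathbf T$. So the automorphisms inverting $\mathbf T$ are the maps $\operatorname{Int}(u)\theta_0$ with $u\in\mathbf T$, and they all have order 2.

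The isogenies $F\theta_0$ and $\theta_0F$ agree on $\mathbf T$, so $F\theta_0=\operatorname{Int}(s)\theta_0F$ for some $s\in\mathbf T$. By the Lang–Steinberg theorem, choose $u\in\mathbf T$ with $F(u)u^{-1}=s^{-1}$. Then $\theta'=\operatorname{Int}(u)\theta_0$ commutes with $F$.

Now let $\theta$ be any Chevalley involution. Since maximal tori are conjugate, $\theta'=\operatorname{Int}(h)\theta$ for some $h\in\mathbf G$. Both automorphisms commute with $F$, so $F(h)=hz$ with $z\in Z(\mathbf G)\le\mathbf T$. Choose $v\in\mathbf T$ with $F(v)=vz^{-1}$. Then $g=vh$ lies in $G$, and $\operatorname{Int}(g)\theta=\operatorname{Int}(v)\theta'$ inverts $\mathbf T$. ∎

**Lemma 3.2.** *There are $F$-stable maximal tori $\mathbf T_1,\mathbf T_2$ and subgroups $V_i\le\mathbf T_i^F$ of coprime orders such that the groups $U_i=\{v^2:v\in V_i\}$ satisfy*
$$|U_i|\ge\frac{cq^r}{r},\qquad \Big|\bigcup_{g\in G}U_i^g\Big|\ge\frac{c|G|}{r^2}.$$

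*Proof.* Put $Q=-q$ in types ${}^2A$ and ${}^2E_6$, and $Q=q$ otherwise. Choose tori $T_i=\mathbf T_i^F$ as follows.

| Type | Order of $T_1$ | Order of $T_2$ |
|---|---|---|
| $A_{n-1},\ {}^2A_{n-1}$ | $\lvert(Q^n-1)/(Q-1)\rvert$ | $\lvert Q^{n-1}-1\rvert$ |
| $B_n,\ C_n$ | $q^n+1$ | $q^n-1$ |
| $D_n$, $n$ odd | $(q^{n-1}+1)(q+1)$ | $q^n-1$ |
| $D_n$, $n$ even | $(q^{n-1}+1)(q+1)$ | $(q^{n-1}-1)(q-1)$ |
| ${}^2D_n$ | $q^n+1$ | $(q^{n-1}+1)(q-1)$ |
| $G_2,F_4,E_7,E_8$ | $(q-1)^r$ | $(q+1)^r$ |
| $E_6,\ {}^2E_6$ | $(Q-1)^6$ | $Q^6+Q^3+1$ |
| ${}^3D_4$ | $q^4-q^2+1$ | $(q^2+q+1)^2$ |
| ${}^2B_2,\ {}^2G_2$ | $q^2-1$ | $q^2+\sqrt p\,q+1$ |
| ${}^2F_4$ | $(q^2-1)^2$ | $(q^2+1)^2$ |

In the classical rows, these are the tori attached to (signed) permutations with cycle lengths $(n)$ or $(n-1,1)$.

In every row, $cq^r\le|T_i|\le Cq^r$. The greatest common divisor of the two orders divides $n$ in the first row and divides 4 in the other classical rows. It is absolutely bounded in the exceptional rows.

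For each prime, keep the Sylow subgroup of exactly one of $T_1,T_2$, choosing one of largest order. Let $V_i$ be the product of the Sylow subgroups kept in $T_i$. Then $|V_1|$ and $|V_2|$ are coprime, and
$$|T_i:V_i|\le\gcd(|T_1|,|T_2|)\le Cr.$$

Fix $i$ and drop it from the notation. Call an element of $T$ *regular* if no root takes the value 1 on it. We claim:

1. $T$ is generated by at most 8 elements.
2. $|N_G(\mathbf T):T|\le Cr$.
3. $T$ has at most $Cq^{7r/8}$ non-regular elements.

*Case $r\le8$.* The first two claims are clear. Let $X$ be the character lattice of $\mathbf T$. Restriction identifies $X/(F-1)X$ with the character group of $T$ [Ca, §3.2].

If a root $\beta$ has order $j$ on $T$, then $j\beta=(F-1)\chi$ for some non-zero $\chi\in X$. Since $F$ multiplies lengths by $q$, we get $j\|\beta\|\ge(q-1)\|\chi\|$, and so $j\ge cq$. Thus the kernel of each root on $T$ has order at most $Cq^{r-1}$. This proves the third claim.

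*Case $r\ge9$.* The group is classical. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard characters of $\mathbf T$. Their common kernel has order at most 2. Let $l\in\{n-1,n\}$ be the length of the long cycle. After renumbering and inverting characters if necessary, we have on $T$
$$\varepsilon_j=\varepsilon_1^{Q^{j-1}}\quad(j\le l),\qquad \varepsilon_1^{Q^l}=\varepsilon_1^{\pm1},\qquad \varepsilon_n^Q=\varepsilon_n^{\pm1}\ \text{ if }l=n-1.$$
So $T$ is generated by three elements, and the fibres of $\varepsilon_1$ on $T$ have size at most $2(q+1)$. The group $N_G(\mathbf T)/T$ is the centraliser in the Weyl group of the signed permutation defining $\mathbf T$. It therefore has order at most $4n$.

Let $u\in T$ be non-regular, and put $\lambda=\varepsilon_1(u)$. We show that
$$\lambda^{q^b}=\lambda^{\pm1}\quad\text{for some }1\le b\le n/2.$$
If $\varepsilon_j(u)=\varepsilon_{j'}(u)^{\pm1}$ with $j<j'\le l$, take $b=\min(j'-j,\,l-j'+j)$. If $l=n-1$ and $\varepsilon_j(u)=\varepsilon_n(u)^{\pm1}$ with $j\le l$, take $b=1$. The remaining roots occur only in types $B$ and $C$, where $l=n$. They give $\lambda^2=1$, and again $b=1$ works.

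There are at most $4q^{n/2}$ such values of $\lambda$. So there are at most $12q^{n/2+1}\le12q^{2r/3}$ non-regular elements. This proves the claims.

The first claim gives $|V:U|\le2^8$, so $|U|\ge c|T|/r$. By the third claim and (4), at least half of the elements of $U$ are regular. A regular element lies in only one conjugate of $\mathbf T$, namely its connected centraliser. The second claim now gives
$$\Big|\bigcup_gU^g\Big|\ge\tfrac12|U|\,|G:N_G(\mathbf T)|\ge c|G|/r^2.\qquad∎$$

**Proposition 3.3.** *Let $G$ be large and let $\theta$ be any Chevalley involution. There are sets $\mathcal S_1,\mathcal S_2$ of triples of $G$ such that:*

- *each of these triples is reflected by an element of $(\operatorname{Inn}G)\theta$;*
- *every member of $\mathcal S_1$ is coprime to every member of $\mathcal S_2$;*
- *the image of each $\mathcal S_i$ in $H$ contains at least $|H|^{1/2}$ pairwise inequivalent triples.*

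*Proof.* Take $V_1,V_2$ from Lemma 3.2. By Lemma 3.1, each $V_i$ is inverted by some $\theta_i\in(\operatorname{Inn}G)\theta$ with $\theta_i^2=1$. Apply Proposition 2.2 to $V_i$ and $\theta_i$.

We have $\alpha\ge c/r^2$, and $\kappa\le Cr^3$ by (5). So the left side of (1) is at most $C\Lambda^3r^{15/2}$, while the right side is at least $cq^{r/2}$. By (4), condition (1) holds.

We obtain a set $\mathcal S_i$ of at least $|G|^{3/2}q^{3r/2}\Lambda^{-C}$ triples, whose entries have orders dividing $|V_i|$. At most $|Z(G)|^2|\operatorname{Aut}H|\le|G|\Lambda^C$ of them map into any one equivalence class of triples of $H$. The last assertion follows from (4). ∎

## 4. Alternating groups, and the proof of Theorem A

Permutations are composed from left to right. We use two known results.

- A primitive group of degree $n$ containing a non-trivial cycle with at least three fixed points contains $A_n$ [J3].
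- Suppose that three cycles of odd lengths $e_1,e_2,e_3$ have product 1 and generate a transitive subgroup of $A_n$, and that $\sum(e_i-1)=2n-2$. Then their odd-order lifts to the double cover $2.A_n$ have product $(-1)^{\sum(e_i^2-1)/8}$. This is a case of Serre's genus zero formula [Se].

**Proposition 4.1.** *For large $n$, the group $A_n$ has at least $cn^2$ coprime strongly real Beauville structures whose first triples have distinct types and whose second triples have distinct types. Each of them lifts to a coprime strongly real Beauville structure of $2.A_n$.*

*Proof.* Let $e=(e_1,e_2,e_3)$ consist of odd integers with sum $2n+1$ and $n/2<e_i\le n-3$. Divide the $n$ points into one point $0$ and three sequences $P,Q,R$, of lengths $n-e_2$, $n-e_3$ and $n-e_1$. With a bar denoting reversal, define the cycles
$$x=(0,P,\bar Q),\qquad y=(0,Q,\bar R),\qquad z=(0,R,\bar P).$$
They have lengths $e_1,e_2,e_3$, satisfy $xyz=1$, and generate a transitive group.

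Suppose that this group preserves a non-trivial block system. A block containing both a fixed point and a moved point of one of the cycles would contain that cycle's whole support. This is impossible since $e_i>n/2$. So each support is a union of blocks. But the three supports intersect in $\{0\}$, a contradiction. The group is therefore primitive, and hence equals $A_n$. Call this triple $\tau_e$.

The involution that reverses each of the sequences $P$, $(0,Q)$ and $R$ inverts both $x$ and $y$. It has one fixed point if $n$ is odd and two if $n$ is even, so its parity does not depend on $e$. Hence all the $\tau_e$ are reflected by automorphisms in a single coset of $\operatorname{Inn}A_n$.

If every $e_i\equiv\pm1\pmod8$, then by Serre's formula the odd-order lifts form a triple of $2.A_n$ of the same type. Automorphisms of $A_n$ lift uniquely to $2.A_n$, and inner ones lift to inner ones. Since odd-order lifts are unique, the lifted automorphism reflects the lifted triple.

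It remains to find many coprime pairs. Let $M$ be 8 times the product of the odd primes below 100. By the Chinese remainder theorem there are units $a_1,a_2,a_3$ modulo $M$, each congruent to $\pm1$ modulo 8, with sum $2n+1$ modulo $M$.

Let $E$ be the set of all $e$ with sum $2n+1$, with $e_i\equiv a_i\pmod M$, and with $e_1,e_2\in[0.6n,0.7n]$. For large $n$, these satisfy all the conditions above. The entries $e_1,e_2$ range independently over progressions of length at least $L=\lfloor n/(10M)\rfloor$.

No prime below 100 divides an entry. A prime $\ell>100$ divides a given entry of a random $e\in E$ with probability at most $1/\ell+1/L$. So two independent random members of $E$ fail to be coprime with probability at most
$$9\sum_{100<\ell\le n}\Big(\frac1\ell+\frac1L\Big)^2\le\frac{18}{100}+\frac{18n}{L^2}<\frac12.$$
By averaging, there is a permutation $\pi$ of $E$ such that at least $|E|/2\ge cn^2$ of the pairs $(\tau_e,\tau_{\pi(e)})$ are coprime. ∎

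**Proof of Theorem A.** By the classification and the known Schur multipliers, all but finitely many quasisimple groups are central quotients of a large group $2.A_n$ or of a large group $G$ as in Section 3.

Proposition 4.1 handles the first case. In the second, take one triple from each of the sets $\mathcal S_1,\mathcal S_2$ of Proposition 3.3. A Chevalley involution inverts $Z(G)$, so it acts on every central quotient of $G$. Generation and coprimality pass to quotients. ∎

Since $\omega(H)\le\log_2|H|$ and $\omega(A_n)\le n$, Propositions 3.3 and 4.1 also give the following.

**Corollary 4.2.** *Every large non-abelian simple group $H$ has $20\,\omega(H)$ strongly real Beauville structures whose first triples are pairwise inequivalent and whose second triples are pairwise inequivalent.*

## 5. Jones's conjecture

Let $H$ be a non-abelian finite simple group and put $\omega=\omega(H)$. Let $\mathcal X$ be the set of equivalence classes of triples of $H$, and put $d=|\mathcal X|$.

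By a theorem of Hall [Ha], $k$ triples of $H$ are the coordinates of a triple of $H^k$ exactly when they are pairwise inequivalent. In particular, $H^k$ is 2-generated exactly when $k\le d$.

Let $\ell$ be a prime dividing the order of $g=(g_j)\in H^k$. The *$\ell$-summit* of $g$ is the set of $j$ for which the $\ell$-part of $|g_j|$ is largest. It is non-empty, and it is the support of every element of order $\ell$ conjugate to a power of $g$.

The summits of a triple are those of its three entries. So **two triples of $H^k$ form a Beauville structure if they have no common $\ell$-summit for any prime $\ell$.**

**Lemma 5.1.** *Let $\mathcal T$ be a triple of $H^k$, and let $\Gamma\le S_k$ act by permuting coordinates. Suppose that every summit of $\mathcal T$ has a $\Gamma$-orbit of size greater than $9\omega$. Then $(\mathcal T,\sigma\mathcal T)$ is a Beauville structure for some $\sigma\in\Gamma$.*

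*Proof.* There are at most $9\omega$ ordered pairs $(S,S')$ of summits belonging to the same prime. For each pair, a uniformly random $\sigma\in\Gamma$ satisfies $\sigma S=S'$ with probability less than $1/(9\omega)$. ∎

For small $k$ we need many inequivalent triples of equal type. Let $\nu$ be the number of types of triples of $H$.

**Lemma 5.2.** *Suppose that $H$ is not alternating, sporadic, or one of $PSL_2(q)$, $PSL_3(q)$, $PSU_3(q)$, ${}^2B_2$, ${}^2G_2$. Then $d\ge\nu+9\omega+4$.*

*Proof.* Let $e$ be the exponent of $H$, and let $\delta(e)$ be its number of divisors. Maximising $(a+1)^3/\ell^a$ over $a\ge0$ for each prime $\ell$ gives
$$\nu\le\delta(e)^3\le8\cdot3\cdot\tfrac85\cdot\tfrac87\,e<44e.$$
Also $9\omega+4\le2e$, because $e$ has $\omega\ge3$ distinct prime factors.

Two random elements generate $H$ with probability at least $53/90$ [MQR]. Thus $d\ge\frac{53}{90}|H|/|\operatorname{Out}H|$, and it suffices to prove that
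$$|H|/e\ge80\,|\operatorname{Out}H|.\tag{6}$$

Set the Tits group aside, and use the notation $p,q,N$ of Section 3. Let $h$ be the Coxeter number, and let $p^a$ be the least power of $p$ with $p^a\ge h$. A Sylow $p$-subgroup has order $q^N$ and exponent at most $p^a$ [Te]. So (6) follows from
$$q^N\ge80\,p^a|\operatorname{Out}H|.\tag{7}$$

This is clear for the simple groups of type ${}^2F_4$ with $q^2\ge8$. In the other cases write $q=p^f$. Then $p^a<ph$, $|\operatorname{Out}H|\le4hf$ and $pf\le q$, so (7) holds once $q^{N-1}\ge320h^2$. This leaves only the following root systems:

- $B_2$ with $q\le17$;
- $A_3$ and $G_2$ with $q\le5$;
- $B_3$ and $C_3$ with $q\le3$;
- $A_4$ and $D_4$ with $q=2$.

Direct substitution proves (7) for these groups, except for $PSp_4(3)\cong PSU_4(2)$ and the groups in the next table. The table, computed from [At], verifies (6) for them and for the Tits group.

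| $H$ | $\lvert H\rvert/e$ | $\lvert\operatorname{Out}H\rvert$ |
|---|---|---|
| $PSp_4(4)$ | 960 | 4 |
| $PSp_4(5)$ | 6000 | 2 |
| $PSp_6(2)$ | 576 | 1 |
| $PSL_4(3)$ | 1296 | 4 |
| $PSU_4(3)$ | 1296 | 8 |
| $PSL_5(2)$ | 384 | 2 |
| $PSU_5(2)$ | 3456 | 2 |
| $G_2(3)$ | 648 | 2 |
| ${}^2F_4(2)'$ | 5760 | 2 |

Finally, $PSp_4(3)$ has seven non-trivial element orders. So $\nu\le343$, while $\omega=3$ and $d\ge7632$. ∎

**Proof of Theorem B.** The conditions are necessary, since Beauville groups are 2-generated and $A_5$ is not a Beauville group. Conversely, let $1\le k\le d$. By Jones's results [J1, J2], we may assume that $H$ is as in Lemma 5.2. By [GM], $H$ has a Beauville structure $(\beta_1,\beta_2)$, so we may also assume that $k\ge2$.

Chen, Lubotzky and Tiep [CLT, Theorem 1] proved that every non-abelian finite simple group has a triple whose three orders are pairwise coprime. The three cyclic shifts of such a triple have different types. Choose two of them, $\gamma_1$ and $\gamma_2$, that are inequivalent to $\beta_2$.

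In each position, the entries of $\gamma_1$ and $\gamma_2$ have coprime orders. So if both occur as coordinates of a triple of $H^k$, no summit of that triple contains both of those coordinates.

*Suppose that $k>9\omega$.* Choose a triple of $H^k$ with $\gamma_1,\gamma_2$ among its coordinates. Each summit is a non-empty proper subset of $\{1,\dots,k\}$, so its $S_k$-orbit has size at least $k$. Lemma 5.1 applies.

*Suppose that $k\le9\omega$.* Put $s=\lfloor k/2\rfloor$. Call two distinct members of $\mathcal X$ *twins* if they have the same type. By Lemma 5.2, there are at least $(d-\nu)/2\ge s+2$ disjoint pairs of twins. So we can build two triples of $H^{2s}$ as follows.

- $\mathcal T_1$ has twins in the coordinates $\{1,2\},\{3,4\},\dots,\{2s-1,2s\}$. It avoids the class of $\beta_1$.
- $\mathcal T_2$ has $\gamma_1$ in coordinate 1, twins in $\{2,3\},\dots,\{2s-2,2s-1\}$, and $\gamma_2$ in coordinate $2s$. It avoids the class of $\beta_2$.

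A summit contains both or neither of two coordinates carrying twins. A common summit of $\mathcal T_1$ and $\mathcal T_2$ would therefore be all of $\{1,\dots,2s\}$. But no summit of $\mathcal T_2$ contains both 1 and $2s$. So $(\mathcal T_1,\mathcal T_2)$ is a Beauville structure of $H^{2s}$.

If $k=2s+1$, append $\beta_i$ to $\mathcal T_i$. By Hall's theorem this gives two triples of $H^k$. An element in both of their sets $\Sigma$ projects trivially to $H^{2s}$ and to the last factor, so it is trivial. ∎

## 6. Strongly real direct powers

Call a triple *chiral* if no automorphism reflects it. If $\theta$ reflects $(x,y,z)$, then $g\mapsto y^{-1}\theta(g)y$ reflects $(y,z,x)$. So chirality is preserved by cyclic shifts.

Call $x\in H$ *$\ell$-full* if the $\ell$-part of $|x|$ equals the $\ell$-part of the exponent of $H$.

**Lemma 6.1.** *Let $H$ be large and not isomorphic to any $PSL_2(q)$, and let $\ell$ be a prime dividing $|H|$. There are an $\ell$-full element and a non-$\ell$-full element of $H$, each of which is the first entry of at least $|H|^{1/2}$ inequivalent chiral triples.*

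*Proof.* For a suitable absolute constant $\epsilon>0$, we will find elements $x$ of both kinds such that:

- (a) $\langle x,y\rangle=H$ for at least $\epsilon|H|$ elements $y$;
- (b) $|C_{\operatorname{Aut}H}(x)|\le\frac\epsilon4\sqrt{|H|/\operatorname{cl}(H)}$.

This suffices. At most $|C_{\operatorname{Aut}H}(x)|$ automorphisms invert $x$, and an automorphism reflecting a triple has square 1. By Lemma 2.1 and (b), at most $\epsilon|H|/2$ elements $y$ give a non-chiral triple $(x,y,(xy)^{-1})$. So by (a), at least $\epsilon|H|/2$ give a chiral one. Each equivalence class accounts for at most $|C_{\operatorname{Aut}H}(x)|$ of these, and (b) gives the required count.

*Alternating groups.* An $\ell$-full element of $A_n$ can be chosen with at most four cycles, counting fixed points. Take a cycle whose length is the $\ell$-part of the exponent, add a transposition if $\ell=2$, and arrange any remaining points in one or two cycles of odd length.

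For the other kind, let $n'\in\{n-1,n\}$ be odd. Either an $n'$-cycle or an $(n'-2)$-cycle has order prime to $\ell$, and both have at most four cycles.

These elements have centralisers of order at most $24n^4$ in $S_n$. Since $\operatorname{cl}(A_n)\le2^n$, property (b) holds. Babai and Hayes [BH] proved that a permutation with $o(n)$ fixed points and a random permutation generate a group containing $A_n$ with probability $1-o(1)$. This gives (a).

*Groups of Lie type.* By Fulman, Garzoni and Guralnick [FGG, Theorem 1.1], there is an absolute $\epsilon>0$ such that (a) holds for every $x\ne1$ in a large simple group of Lie type. For (b), use the notation of Section 3. Our hypothesis gives $r\ge2$.

Let $s\in G$ be semisimple. The group $\mathbf L=C_{\mathbf G}(s)$ is connected and reductive, and it contains an $F$-fixed regular unipotent element $u$. We use the standard description of its centraliser [SS, III.1; LiS]:
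$$C_{\mathbf G}(su)=C_{\mathbf L}(u)=Z(\mathbf L)\times C_{\mathbf U}(u),$$
where $\mathbf U$ is the maximal unipotent subgroup of $\mathbf L$ containing $u$.

This centraliser has dimension $r$. The group $Z(\mathbf L)$ has at most $2^r$ components. Each simple factor of $\mathbf L$ contributes an absolutely bounded factor to the number of components of $C_{\mathbf U}(u)$. A connected $F$-stable group of dimension $r$ has at most $(q+1)^r$ points fixed by $F$. Hence $|C_G(su)|\le C^rq^r$.

So the image $x\ne1$ of $su$ in $H$ satisfies
$$|C_{\operatorname{Aut}H}(x)|\le\Lambda C^rq^r.$$
On the other hand, $\sqrt{|H|/\operatorname{cl}(H)}\ge cq^N/\Lambda$. Since $r\ge2$, we have $q^{N-r}\ge q^{r^2/4}\ge|G|^c$, while $C^r\le e^{C\sqrt\Lambda}$. Thus (b) holds.

It remains to choose $s$. If $\ell\ne p$, an $\ell$-element $s$ with $\ell$-full image gives the first kind, and $s=1$ gives the second. If $\ell=p$, then $s=1$ gives the first kind, because regular unipotent elements have maximal order among unipotent elements. A regular semisimple $s$, as found in Lemma 3.2, gives the second. ∎

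**Proof of Theorem C.** Each $H$ has only finitely many 2-generated powers, so we may assume that $H$ is large. Let $1\le k\le d$. If $k\le20\omega$, take the coordinatewise product of $k$ of the structures in Corollary 4.2. From now on let $k>20\omega$.

*Case 1: $H$ is not isomorphic to any $PSL_2(q)$.* The map
$$(x,y,z)\longmapsto(x^{-1},y^{-1},yx)$$
induces a type-preserving involution $\iota$ of $\mathcal X$. Its orbits of size two consist exactly of the chiral classes. By Corollary 4.2, it also has a fixed point.

Using Lemma 6.1 and cyclic shifts, choose a set $\mathcal O$ of $10\omega$ orbits of size two with the following property. For each prime $\ell$ dividing $|H|$ and each of the three positions, some orbit in $\mathcal O$ has an $\ell$-full entry in that position, and some orbit does not. At most $6\omega$ orbits are needed for this, and Lemma 6.1 supplies enough further ones.

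Since $\iota$ has a fixed point, we can extend $\bigcup\mathcal O$ to an $\iota$-invariant set $Y\subseteq\mathcal X$ of size exactly $k$. Choose representatives $(x_j,y_j,z_j)$ for $j\in Y$ so that
$$(x_{\iota j},y_{\iota j})=(x_j^{-1},y_j^{-1})\quad\text{whenever }\iota j\ne j.$$
They form a triple $\mathcal T$ of $H^Y\cong H^k$.

If $\iota j=j$, let $\theta_j$ reflect the $j$th triple. Otherwise put $\theta_j=1$. Then the automorphism $\phi$ of $H^Y$ defined by
$$\phi(g)_j=\theta_j(g_{\iota j})$$
reflects $\mathcal T$.

Let $\Gamma$ be the group of permutations of $Y$ that commute with $\iota$ and fix every point outside $\bigcup\mathcal O$. Each $\sigma\in\Gamma$ commutes with $\phi$, so $\phi$ also reflects $\sigma\mathcal T$.

Every summit of $\mathcal T$ is $\iota$-invariant. By the choice of $\mathcal O$, it contains some but not all of the orbits in $\mathcal O$. Its $\Gamma$-orbit therefore has size at least $10\omega$. Lemma 5.1 gives a Beauville structure $(\mathcal T,\sigma\mathcal T)$, and this structure is strongly real.

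*Case 2: $H=PSL_2(q)$.* Here every triple is reflected by an element of $PGL_2(q)$, by the following classical argument. Lift the first two entries to $x,y\in SL_2(q)$, and put $g=xy-yx\ne0$. The Cayley–Hamilton theorem gives $gx=x^{-1}g$ and $gy=y^{-1}g$. So the kernel of $g$ is invariant under the irreducible group $\langle x,y\rangle$, and $g$ is invertible.

Colour each class in $\mathcal X$ by the image of its reflecting automorphism in $PGL_2(q)/PSL_2(q)$. There are at most two colours. Each is represented by a Chevalley involution, namely conjugation by $\left(\begin{smallmatrix}0&1\\ \lambda&0\end{smallmatrix}\right)$ for a suitable $\lambda\in\mathbb F_q^\times$.

By Proposition 3.3, we can choose $Y\subseteq\mathcal X$ of size $k$ that contains, in each colour, at least $10\omega$ classes, two of which are coprime. Let $\mathcal T$ be a corresponding triple of $H^Y$, and let $\Gamma$ be the group of colour-preserving permutations of $Y$.

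Each summit of $\mathcal T$ meets some colour class of $Y$. It cannot contain that whole class, because the class contains two coprime triples. So its $\Gamma$-orbit has size at least $10\omega$, and Lemma 5.1 gives a Beauville structure $(\mathcal T,\sigma\mathcal T)$.

In each coordinate the two triples have the same colour. Their coordinatewise reflecting automorphisms therefore differ by an inner automorphism of $H^Y$, and the structure is strongly real. ∎
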